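\documentclass[12pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\A}{{\cal A}}
\newcommand{\C}{{\cal C}}
\newcommand{\CAF}{C_{AF}}
\newcommand{\yb}{\bar y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RE}{{\rm Re}\,}
\newcommand{\IM}{{\rm Im}\,}
\newcommand{\Li}{{\rm Li}}

\begin{document}
\centerline{\large\bf Third order coefficient functions for the spin fragmentation}
\centerline{\large\bf function $g_1(x,Q^2)$ from deep inelastic scattering}
\vskip 1cm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip 1cm
\centerline{\bf Abstract}
\vskip 0.3cm
We determine the order $\alpha_s^3$ non-singlet, singlet and gluonic
coefficient functions of the spin fragmentation function $g_1(x,Q^2)$ in
electron-positron annihilation into a virtual photon. The result is a closed
formula in terms of the published three-loop coefficient functions and
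splitting functions of polarized deep inelastic scattering. It follows from a
crossing relation which holds in all orders: the timelike cross section equals
the real part of the continued spacelike one plus the square of a
discontinuity. This square first appears in third order, where we compute it
analytically. The derivation is tested against the known second order results
and by the cancellation of the triple and double poles in third order.

\section{Introduction}
Single hadron production in electron-positron annihilation is the simplest
process from which fragmentation densities can be extracted. For an
unpolarized hadron the second order coefficient functions were obtained in
\cite{unpol}, and the third order ones have recently been computed by He, Xing,
Yang and Zhu \cite{he}. If the helicity of the hadron is measured one also
needs the spin fragmentation function $g_1(x,Q^2)$. Its coefficient functions
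were calculated up to order $\alpha_s^2$ by Rijken and van Neerven \cite{rn}.
Since then the timelike spin splitting functions have been extended from two
loops \cite{sv} to three loops \cite{zhu}, and third order results have
appeared for polarized inclusive \cite{bmss} and semi-inclusive \cite{dong}
deep inelastic scattering (DIS). As far as we know the third order coefficient
functions of the fragmentation function $g_1$ have not been given, apart from
the terms enhanced at threshold which it shares with the unpolarized functions
\cite{mv}.

It is an old idea of Drell, Levy and Yan \cite{dly} to obtain annihilation from
DIS by the continuation $x\to1/x$. It was soon realized that in general the
real part of the continued structure function has to be supplemented by a
further discontinuity of the Compton amplitude \cite{gatto} (for a recent
dispersive approach see \cite{venk}). In QCD the continuation of the
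unfactorized quantities works up to second order \cite{cfp,sv,brn}. In third
order it fails by terms proportional to $\pi^2$. For the splitting functions
these terms were first constrained by sum rules and reciprocity
\cite{mmv,amv}. Chen, Yang, Zhu and Zhu \cite{chen} traced the failure to the
square of the one-loop amplitude. By computing this class of contributions
separately and continuing the other classes they obtained the three-loop
timelike splitting functions from transverse momentum dependent distributions.
Their method is the one closest to ours. It requires the spacelike result to be
split according to cuts, which is not the form in which coefficient functions
are obtained from the forward Compton amplitude \cite{bmss}.

Here we show that no such splitting is needed. Unitarity turns the term missed
by the continuation into the square of a single amplitude. In third order this
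amplitude follows from tree level rescattering and from the one-loop splitting
amplitude, and its square can be integrated in closed form. In this way we
extend the result of \cite{rn} by one order. The way we use unitarity is taken
from the work of Caron-Huot and Wilhelm on form factors \cite{chw}.

In section 2 we fix the notation and derive the crossing relation. In section 3
we compute the missing term and carry out mass factorization, which leads to
the coefficient functions in Eqs.~(\ref{main}) and (\ref{maind}). The explicit
third order functions which enter these equations are listed in appendix A.

\section{Crossing relation between polarized deep inelastic scattering and
electron-positron annihilation}
We consider the reaction $e^+e^-\to\gamma^*(q)\to{\rm H}+X$ with $n_f$ massless
flavours of charge $e_k$. Up to third order the spin fragmentation function has
the flavour decomposition
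\begin{align}
g_1^{\rm H}={}&\sum_k e_k^2\Big[\C_q^{\rm NS}\otimes\Delta D_k^+
+\frac1{n_f}\Big(\C_q^{\rm PS}\otimes\sum_l\Delta D_l^+
+\C_g\otimes\Delta D_g\Big)\Big]\nonumber\\
&+\sum_{k,l}e_ke_l\Big[\C_q^{d}\otimes\Delta D_k^+
+\C_g^{d}\otimes\Delta D_g\Big]\,,
\label{flav}
\end{align}
where $\Delta D_k^+=\Delta D_k+\Delta D_{\bar k}$. The second line starts in
third order and is proportional to $d^{abc}d^{abc}=(N^2-1)(N^2-4)/N$. The same
decomposition of the structure function $2g_1$ defines the spacelike
coefficient functions $\C^{\rm DIS}$. We use
\begin{equation}
a=\frac{\alpha_s}{4\pi}\,,\quad C_A=N\,,\quad 2C_F=N-\frac1N\,,\quad
\CAF=C_A-C_F\,,\quad L=\ln\frac{Q^2}{\mu^2}\,,
\end{equation}
and work in $4-2\e$ dimensions with the $\overline{\rm MS}$ coupling. The
renormalization and factorization scales are both equal to $\mu$.

We collect the singlet functions in a row vector
$\C=(\C_q^{\rm NS}+\C_q^{\rm PS},\C_g)$. Mass factorization of the partonic
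functions $\hat g=(\hat g_q,\hat g_g)$ then reads
\begin{equation}
\hat g=\C\,Z[P]\,,\qquad \frac{dZ[P]}{d\ln\mu^2}=P\,Z[P]\,,\qquad
\frac{da}{d\ln\mu^2}=-\e a-\beta_0a^2-\beta_1a^3-\cdots
\label{fact}
\end{equation}
Products of coefficient functions, splitting functions and transition functions
always denote convolutions. For any kernel $P=aP_0+a^2P_1+a^3P_2+\cdots$ one
has
\begin{align}
Z[P]={}&1-a\frac{P_0}{\e}+a^2\Big[\frac{(P_0+\beta_0)P_0}{2\e^2}
-\frac{P_1}{2\e}\Big]
+a^3\Big[-\frac{(P_0+2\beta_0)(P_0+\beta_0)P_0}{6\e^3}\nonumber\\
&+\frac{2(P_1+\beta_1)P_0+(P_0+2\beta_0)P_1}{6\e^2}-\frac{P_2}{3\e}\Big]
+\cdots
\label{Z}
\end{align}
In the timelike case $(P_0)_{12}=4n_fC_F(2-z)$ and $(P_0)_{21}=2z-1$. Our
$\C_g$ is $n_f$ times that of \cite{rn}, and our diagonal splitting functions
are half of those used there.

For the $\gamma_5$-matrix we use the Larin scheme \cite{larin}, as is done in
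\cite{bmss}. After contraction of the two Levi-Civita tensors the projection
onto $g_1$ amounts to inserting, for the photon and for the detected parton,
the generator of rotations in one transverse plane. For quarks and vector
bosons respectively it is
\begin{equation}
-i\gamma^{12}\,,\qquad -i(\delta^{j1}\delta^{k2}-\delta^{j2}\delta^{k1})\,,
\label{spin}
\end{equation}
where the transverse Dirac matrices obey
$\gamma^i\gamma^j=\delta^{ij}+\gamma^{ij}$.

Consider now the partonic reaction $\gamma^*(q)\to b(p)+X(K)$ with $b=q,g$. We
regard its amplitudes as the components of a vector $\Psi$ in the space of
states $X$ with total momentum $K=\sum k_i$, and write
$\hat g_b=\la\Psi,\Psi\ra$. The Hermitian form $\la\;,\,\ra$ contains the sum
over $X$, the phase space, the wave functions of $b$ and the matrices
(\ref{spin}). It need not be positive. Keeping all $k_i$ fixed, with $K^2>0$,
we replace $p$ by $\lambda p$, so that
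\begin{equation}
q^2=2p\cdot K\,(\lambda+\lambda_0)\,,\qquad
z=\frac{\lambda}{\lambda+\lambda_0}\,,\qquad
\lambda_0=\frac{K^2}{2p\cdot K}\,.
\label{lam}
\end{equation}
The region $\lambda>0$ describes annihilation. The region $\lambda<-\lambda_0$
describes DIS with $x=1/z$.

In the Feynman parameter representation of a graph the denominator contains the
squares of the momenta which flow through the cuts dividing the graph into two
trees. One of these trees does not contain the photon. Each such momentum is
therefore a sum of some of the $k_i$ and possibly $\lambda p$. Hence the
denominator is a power of $-A_1-\lambda A_2-i0$ with $A_1,A_2\ge0$, and the
same holds for propagators outside the loops. The numerator is a polynomial in
$\lambda$. It follows that the $l$-loop amplitude equals
$e^{i\pi l\e}G_l(\lambda+i0)$, where $G_l$ is analytic for
$|\arg\lambda|<\pi$. On compact subsets of this domain
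$|A_1+\lambda A_2|\ge{\rm const}\,(A_1+A_2)$. The parameter and phase space
integrals thus have the same singular regions as for $\lambda>0$, and after
dimensional regularization they preserve the analyticity. We define
\begin{equation}
\Psi(\lambda)=\sum_l e^{i\pi l\e}G_l(\lambda)\quad(\IM\lambda>0)\,,\qquad
\bar\Psi(\lambda)=\sum_l e^{-i\pi l\e}G_l(\lambda)\quad(\IM\lambda<0)\,.
\end{equation}
The second vector is the amplitude with the opposite $i0$-prescription, in
which $X$ is an in-state. For $\lambda>0$ all interferences
$\la G_{l'},G_l\ra$ are real, because the integrals are real and the imaginary
matrices (\ref{spin}) occur twice. Therefore
$\la\bar\Psi,\bar\Psi\ra=\la\Psi,\Psi\ra$ in this region.

Let $S$ be the $S$-matrix on the states $X$. It does not depend on $\lambda$.
A current with spacelike momentum cannot create a state from the vacuum, so in
the DIS region the only cuts of the amplitude are those in the channel $K^2$.
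The unitarity relation then reads
\begin{equation}
\Psi(\lambda+i0)=S\,\bar\Psi(\lambda-i0)\,,\qquad \lambda<-\lambda_0\,.
\end{equation}
Consequently $S\bar\Psi$ is the continuation of $\Psi$ into the lower half
plane, and $\Psi$ is analytic in the plane cut along $\lambda\ge-\lambda_0$. For
$\lambda>0$ its values above and below the cut satisfy
\begin{equation}
\Psi_+=\Psi\,,\qquad\Psi_-=S\bar\Psi\,,\qquad
\la\Psi_-,\Psi_-\ra=\la\Psi_+,\Psi_+\ra=\hat g_b\,,
\label{norm}
\end{equation}
where we used $S^\dagger S=1$.

The function $\la\Psi(\lambda^*),\Psi(\lambda)\ra$ is analytic in $\lambda$.
Apart from kinematical factors it equals the partonic structure function for
$\lambda<-\lambda_0$. Continued through the upper half plane to $\lambda>0$ it
becomes $\la\Psi_-,\Psi_+\ra$. By Eq.~(\ref{lam}) the variables $Q^2$ and $1-x$
acquire the phases $e^{-i\pi}$ and $e^{i\pi}$ along this path. We obtain
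\begin{equation}
\la\Psi_-,\Psi_+\ra=\omega_b\,z^{-2\e}\,
\A\,\hat g_b^{\rm DIS}(Q^2e^{-i\pi})\,,\qquad
\A f(z)\equiv-z\,f\Big(\frac1z-i0\Big)\,,
\label{mixed}
\end{equation}
with $\omega_q=1$ and $\omega_g=-2C_F$. The factor $z^{1-2\e}$ is the phase
space of the detected parton. The minus sign comes from the quark spin
projector, which is linear in $\lambda$. For the gluon $\omega_g$ removes this
sign and supplies the ratio $(N^2-1)/N$ of the colour averages. On
distributions $\A$ acts as
\begin{equation}
\A\,\delta(1-x)=\delta(1-z)\,,\qquad
\A\,(1-x)^{\eta-1}=e^{i\pi\eta}z^{2-\eta}(1-z)^{\eta-1}\,,
\label{distr}
\end{equation}
where the second equation is to be expanded in $\eta$. With this rule
Eqs.~(\ref{norm}) and (\ref{mixed}) for the scalar products also hold for the
one-parton state, for which $\Psi_\pm$ is the quark form factor
$F(Q^2e^{\mp i\pi})$.

The operation $\A$ maps convolutions into convolutions. In the variable
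$t=-\ln x$ it is the rotation $f(t)\to e^{i\pi}f(e^{i\pi}t)$ followed by
multiplication with $e^{-t}$. The rotation multiplies $t^{\eta-1}/\Gamma(\eta)$
by $e^{i\pi\eta}$, and the exponents $\eta$ add under convolution. This proves
the statement near $z=1$. It extends to $0<z<1$ since the harmonic
polylogarithms in the spacelike results have no singular point at finite $x>1$.

For an arbitrary real phase $\phi_b$ we now define
\begin{equation}
2\pi i\,a\,D=e^{-i\phi_b}\Psi_+-e^{i\phi_b}\Psi_-\,.
\label{Ddef}
\end{equation}
Squaring this vector and using Eqs.~(\ref{norm}) and (\ref{mixed}) we arrive at
the crossing relation
\begin{equation}
\hat g_b=\RE\Big[e^{-2i\phi_b}\,\omega_b\,z^{-2\e}\,
\A\,\hat g_b^{\rm DIS}(Q^2e^{-i\pi})\Big]+R_b\,,\qquad
R_b=2\pi^2a^2\la D,D\ra\,,
\label{cross}
\end{equation}
which holds in all orders of $a$ and $\e$.

For $\phi_q$ we take the phase of the timelike non-singlet quark form factor.
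The poles of $\ln F$ are linear in $L$, with a slope governed by the cusp
anomalous dimension $A=4C_Fa+\cdots$ \cite{ms}. This gives the first of the
equations
\begin{equation}
e^{-2i\phi_q}=e^{-2i\theta}Z[-i\pi A]\,,\qquad
e^{-2i\phi_g}=e^{-2i\phi_q}Z[-4i\pi\CAF\,a]\,,
\label{phases}
\end{equation}
and the second one is our choice of $\phi_g$. The phase $\theta$ is real and
finite. At $\mu=Q$ one has $\theta=-3\pi C_Fa+O(a\e,a^2)$, so that in lowest
order
\begin{equation}
\phi_b=-\pi a\Big[\frac{2C_b}{\e}+3C_F+O(\e)\Big]\,,\qquad
C_q=C_F\,,\quad C_g=C_A\,.
\label{phi1}
\end{equation}
With this choice the one-parton state does not contribute to $R_q$ at the order
considered. Tree amplitudes are rational in $\lambda$ and have no
discontinuity, so a state $X$ with $m$ partons contributes to $R_b$ from order
$a^{m+1}$ onwards. Hence $R_b$ vanishes up to second order, and in third order
it is given by the two-parton states alone.

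\section{Order $\alpha_s^3$ contributions to the coefficient functions}
We put $q^2=\mu^2=1$ and use the abbreviations
\begin{equation}
y=\frac{p\cdot k_1}{p\cdot K}\,,\quad \yb=1-y\,,\quad \ell=\ln z\,,\quad
p_{qq}=\frac{1+z^2}{1-z}\,,\quad L_k=\Li_k\Big(\frac{z-1}{z}\Big)\,.
\end{equation}
The invariants are $s_{p1}=zy$, $s_{p2}=z\yb$ and $s_{12}=1-z$. If a quark is
detected, parton 1 is the gluon. In four dimensions the tree amplitudes
$\Psi_0$ for $\gamma^*\to q\bar qg$ with a transverse photon are the following,
up to parity and charge conjugation.
\begin{equation}
\begin{array}{c|c|c|c}
&\mbox{helicities }(b;1,2)&\mbox{dependence on }k_1,k_2&\mbox{weight}\\ \hline
q1&(+;+,-)&\la p2\ra^2/\la p1\ra&\yb^2/[y(1-z)]\\
q2&(-;+,+)&1/\la p1\ra&z^2/[y(1-z)]\\
q3&(+;+,-)&\la n2\ra^2/\la p1\ra&-y(1-z)\\
g1&(+;+,-)&\la p2\ra/\la p1\ra&\yb/(zy)\\
g2&(+;+,-)&\la n2\ra^2/(\la p1\ra\la p2\ra)&-(1-z)^2y/(z\yb)
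\end{array}
\label{table}
\end{equation}
Here $\la ij\ra$ is a spinor product and $n=q-p/z$ is lightlike. The weight is
$z|\Psi_0|^2$ times the sign given by the matrices (\ref{spin}). The first order
real emission term in $\hat g_b$ is the integral over $y$ of the sum of the
weights, multiplied by $2C_Fa$ for the quark and by $4n_fC_Fa$ for the gluon.
For $\e\ne0$ the measure contains the additional factor
\begin{equation}
N_\e\,z^{-2\e}\,[(1-z)y\yb]^{-\e}\,,\qquad
N_\e=\frac{e^{\e\gamma_E}}{\Gamma(1-\e)}\,.
\label{meas}
\end{equation}

We first compute $D$ at fixed $y$, where it is finite. Write $S=1+iT$ and denote
the one-loop amplitude by $a\,e^{i\pi\e}G$. Equations (\ref{norm}) and
(\ref{Ddef}) give in lowest order
\begin{equation}
D=\frac{\sin\pi\e}{\pi}\,G-\frac{T\Psi_0}{2\pi a}
-\frac{\phi_b}{\pi a}\Psi_0\,.
\label{D1}
\end{equation}
Only the poles of $G$ are needed. In terms of the colour charges ${\bf T}_i$
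they are, before coupling constant renormalization \cite{poles},
\begin{equation}
G=\Big[\sum_{i<j}2{\bf T}_i\cdot{\bf T}_j\frac{s_{ij}^{-\e}}{\e^2}
-\frac{3C_F}{\e}\Big]\Psi_0+O(\e^0)\,.
\end{equation}
Let $2\vartheta$ and $\varphi$ be the rescattering angles in the rest frame of
$K$, and let $\tau=\sin^2\vartheta$. If the $2\to2$ tree amplitude is called
$-g^2{\cal K}$, the second term in Eq.~(\ref{D1}) equals
$\int d\tau\,\overline{{\cal K}\Psi_0'}$. The bar denotes the average over
$\varphi$, and $\Psi_0'$ is evaluated at the intermediate momenta. In the
forward direction ${\cal K}\to2{\bf T}_1\cdot{\bf T}_2/\tau$, and this
singularity is regulated by a factor $(s_{12}\tau)^{-\e}$. By colour
conservation and Eq.~(\ref{phi1}) all poles cancel, leaving
\begin{equation}
D=-\sum_{i=1,2}2{\bf T}_p\cdot{\bf T}_i\,\ln s_{pi}\,\Psi_0
+\int_0^1d\tau\Big[\overline{{\cal K}\Psi_0'}
-\frac{2{\bf T}_1\cdot{\bf T}_2}{\tau}\Psi_0\Big]\,.
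\label{D2}
\end{equation}
Here $2{\bf T}_q\cdot{\bf T}_g=2{\bf T}_{\bar q}\cdot{\bf T}_g=-N$ and
$2{\bf T}_q\cdot{\bf T}_{\bar q}=1/N$. The elastic amplitudes conserve the
helicities $h_1,h_2$. For $\bar qg$ in the antitriplet and $q\bar q$ in the
octet they are
\begin{equation}
{\cal K}_{\bar qg}=-\Big[\frac N\tau+\frac1{N(1-\tau)}\Big]\chi\,,\qquad
{\cal K}_{q\bar q}=\frac{\chi}{N\tau}\,,\qquad
\chi=(\cos\vartheta)^{2|h_1-h_2|}\,.
\end{equation}
The annihilation graph for $q\bar q\to q\bar q$ drops out by Furry's theorem.

Following \cite{zw,chw} we rotate the spinors according to
$|1'\ra=\cos\vartheta\,(|1\ra-w|2\ra)$ and
$|2'\ra=\cos\vartheta\,(|2\ra+w^*|1\ra)$ with $w=e^{i\varphi}\tan\vartheta$. With
$\rho^2=y/\yb$ the products $\la p1\ra$, $\la p2\ra$, $\la n2\ra$ get multiplied
by $\cos\vartheta$ times
\begin{equation}
1-w/\rho\,,\qquad 1+w^*\rho\,,\qquad 1-w^*/\rho\,,
\end{equation}
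respectively. The average over $\varphi$ is a contour integral in $w$. Outside
the circle $|w|=\tan\vartheta$ there is a pole at $w=\rho$ if $\tau<y$. For $g2$
there is another one at $w=-\rho\tan^2\vartheta$ if $\tau>\yb$. The residues give
\begin{equation}
\frac{\overline{\chi\Psi_0'}}{\Psi_0}=
\begin{cases}
\Theta(y-\tau)&q1,\ q2,\ g1\,,\\
\Theta(y-\tau)(1-\tau/y)^2&q3\,,\\
\Theta(y-\tau)(1-\tau/y)^2-\Theta(\tau-\yb)(1-\tau)^2/y^2&g2\,.
\end{cases}
\end{equation}
Integrating over $\tau$ we find $D=d\,\Psi_0$ with
\begin{align}
d_{q1}&=d_{q2}=2C_F\ell\,,&
d_{q3}&=C_F(2\ell+3)+\frac1N\Big[\frac1y+\frac{1-2y}{y^2}\ln\yb\Big]\,,
\nonumber\\
d_{g1}&=N\ln(z^2y\yb)+\frac{\ln y}{N}\,,&
d_{g2}&=d_{g1}+\frac1N\Big[\frac{\yb}{y}+\frac{\ln\yb}{y^2}\Big]\,.
\label{dres}
\end{align}

If a gluon is detected, the pair $q\bar q$ can also rescatter into two gluons
of opposite helicity. By Furry's theorem only the colour structure $d^{abc}/4$
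survives. It multiplies the abelian amplitude, which is $2g^2/w$ up to a
constant phase, and the two helicity assignments of the intermediate pair
contribute equally. Thus
$D=d^{abc}\sum_le_l\int d\tau\,\overline{\Psi_0'/w}$, where colour and charge
have been removed from $\Psi_0$. The same residues as before yield
\begin{equation}
\int_0^1d\tau\,\frac{\overline{\Psi_0'/w}}{\Psi_0}=
-\frac{\ln\yb}{\rho}\quad(g1)\,,\qquad
\frac1\rho\Big[1-\frac2y-\frac{1+\yb^2}{y^2}\ln\yb\Big]\quad(g2)\,.
\label{ggg}
\end{equation}
This contribution has no collinear divergence.

The dependence of $D$ on $\e$ matters only where the integral over $y$
diverges, i.e.\ where the detected parton is collinear to another one. There
the amplitude is the product of the form factor and a splitting amplitude for
$q\to qg$. Let $\xi$ be the momentum fraction of the gluon, $j$ its
polarization index and $\hat k$ the direction of the transverse momentum. Two
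spin structures occur,
\begin{equation}
V^j=\hat k^i\Big[\frac{2-\xi}{\xi}\delta^{ij}+\gamma^{ij}\Big]\,,\qquad
W^j=\hat k^i\big[\delta^{ij}+\gamma^{ij}\big]\,.
\end{equation}
The tree splitting amplitude is proportional to $V$, and $W$ is its magnetic
part. In the same normalization the one-loop correction is, to all orders in
$\e$ \cite{split},
\begin{equation}
a\,c_\Gamma(-s_{p1})^{-\e}\Big\{-\frac1{\e^2}
\Big[Nf_\e\Big(\frac{\xi-1}{\xi}\Big)
+\frac1N-\frac1Nf_\e\Big(\frac{\xi}{\xi-1}\Big)\Big]V
+\frac{\CAF}{1-2\e}W\Big\}\,,
\end{equation}
where $f_\e(u)={}_2F_1(1,-\e;1-\e;u)=1-\sum_{k\ge1}\e^k\Li_k(u)$ and
\begin{equation}
\hat c\equiv c_\Gamma\frac{\sin\pi\e}{\pi\e}
=\frac{e^{\e\gamma_E}\Gamma(1-\e)}{\Gamma(1-2\e)}\,.
\end{equation}
The vector $\Psi_-$ follows from $\Psi_+$ by $\lambda\to e^{2\pi i}\lambda$ at
$\lambda>\lambda_0$. We have $s_{p1}\propto\lambda$ and
$\kappa\equiv(1-z)/z=\lambda_0/\lambda$. In the inversion formula
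\begin{equation}
f_\e(-1/\kappa)=\frac{\pi\e}{\sin\pi\e}\,\kappa^{-\e}+1-f_{-\e}(-\kappa)
\end{equation}
the first term compensates the branch point of $s_{p1}^{-\e}$ and has no
discontinuity. All other terms acquire the phase $e^{-2\pi i\e}$. The
discontinuity of the form factor is cancelled exactly by $\phi_q$. Writing
$f_{\pm}=f_{\pm\e}(-\kappa)$ we obtain for $y\to0$
\begin{align}
D_q&\to\hat c\,(zy)^{-\e}\Big\{\frac1\e\Big[N(f_--1)+\frac{f_+-1}{N}\Big]V
+\frac{\e\,\CAF}{1-2\e}W\Big\}\,,\label{Dq}\\
D_g&\to\frac{2\CAF}{\e}V-\hat c\,(zy)^{-\e}
\Big\{\frac1\e\Big[Nf_++\frac{f_-}{N}\Big]V
-\frac{\e\,\CAF}{1-2\e}W\Big\}\,.\label{Dg}
\end{align}
For $\e\to0$ these expressions agree with the collinear limits of
Eq.~(\ref{dres}).

Next we need the spin sums. Take two structures
$\hat k^i(\alpha\delta^{ij}+\gamma^{ij})$ and
$\hat k^i(\alpha'\delta^{ij}+\gamma^{ij})$, insert the matrices (\ref{spin}) for
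the parent quark and the detected parton, and average over $\hat k$. The
coefficient of $1/y$ in the weight is then
\begin{equation}
\frac\xi2\Big[\alpha\alpha'+1-2\e+\frac{8\e}{1-\e}\Big]\quad(b=q)\,,\qquad
\frac\xi2\,\frac{\alpha+\alpha'-2\e}{1-\e}\quad(b=g)\,.
\label{traces}
\end{equation}
In particular, with $\sigma=3$,
\begin{align}
(V,V)_q&=p_{qq}+\sigma\e(1-z)+O(\e^2)\,,&(V,W)_q&=1+O(\e)\,,\nonumber\\
(V,V)_g&=2-z+\frac{2\e(1-z)}{1-\e}\,,&(V,W)_g&=\frac{1-\e z}{1-\e}\,.
\label{VV}
\end{align}
We integrate the squares of Eqs.~(\ref{Dq}), (\ref{Dg}) by means of
$\int_0^1dy\,y^{-1-k\e}=-1/(k\e)$. The difference between the full integrand
and its collinear limit is integrated at $\e=0$ using Eq.~(\ref{dres}). No
distributions arise at $z=1$, since $d_{q1}$, $d_{q2}$ and the ratio of
(\ref{Dq}) to $V$ vanish there. The result is
\begin{align}
R_q&=a^3\Big[-\frac{16\pi^2}{3\e}C_F^3\,p_{qq}\,\ell^2+r_q\Big]\,,
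\label{Rq}\\
R_g&=a^3\Big[-\frac{32\pi^2}{3}n_fC_F
\Big(\frac{T_0}{\e^3}+\frac{T_1}{\e^2}+\frac{T_2}{\e}\Big)+r_g\Big]\,,
\qquad R_g^d=a^3r_g^d\,,\label{Rg}
\end{align}
with the functions $T_k$, $r_q$, $r_g$ and $r_g^d$ of appendix A. The remainder
$R_q$ belongs entirely to the non-singlet part.

We turn to the first term in Eq.~(\ref{cross}). With
$\omega={\rm diag}(1,-2C_F)$ we define the continued spacelike functions
\begin{equation}
\tilde\C=\big[\A\,\C^{\rm DIS}\big]_{L=-i\pi}\,\omega\,,\qquad
\tilde P=\omega^{-1}\big[\A P^{\rm DIS}\big]\omega
=ap_0+a^2p_1+a^3p_2+\cdots
\label{tilde}
\end{equation}
From Eq.~(\ref{distr}) one finds $p_0=P_0+4i\pi\,{\rm diag}(C_F,C_A)$, where
$P_0$ is the timelike kernel and constants stand for multiples of
$\delta(1-z)$. Both $\A$ and multiplication by $z^{-2\e}$ respect convolutions.
The spacelike version of Eq.~(\ref{fact}) therefore turns Eq.~(\ref{mixed}) into
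$(z^{-2\e}\tilde\C)\,Z[z^{-2\e}\tilde P]$. The second factor is not a series of
pure poles. We write it as $U\,Z[\Pi]$, where $U=1+\sum a^kU_k$ is regular at
$\e=0$ and $\Pi=\sum a^{k+1}\Pi_k$ does not depend on $\e$. This is equivalent to
\begin{equation}
\frac{dU}{d\ln\mu^2}+U\,\Pi=(z^{-2\e}\tilde P)\,U\,.
\end{equation}
Put $\hat p_k=z^{-2\e}p_k$ and $\Lambda_kY=k\beta_0Y+[p_0,Y]$. The first order
requires $\Pi_0=p_0$, and the first three orders become
\begin{align}
\e U_1&=p_0-\hat p_0\,,\qquad
2\e U_2=\Pi_1-\hat p_1-\Lambda_1U_1+\e U_1^2\,,\nonumber\\
3\e U_3&=\Pi_2-\hat p_2-\Lambda_2U_2+\e U_1U_2+U_1\Pi_1
-(\hat p_1+\beta_1)U_1\,.
\end{align}
The terms of order $\e^0$ fix $\Pi_k$, and those of order $\e$ fix
$u_k=U_k|_{\e=0}$. Let a prime denote multiplication by $2\ln z$. Then
\begin{align}
u_1&=p_0'\,,\qquad \Pi_1=p_1+\Lambda_1p_0'\,,\qquad
u_2=\tfrac12\big[p_1'+p_0'p_0'+\tfrac12\Lambda_1p_0''\big]\,,\nonumber\\
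\Pi_2&=p_2+\Lambda_2u_2+(p_1+\beta_1)p_0'-p_0'\Pi_1\,,\nonumber\\
u_3&=\tfrac13\Big[p_2'+p_1'p_0'+p_0'u_2+\tfrac12(p_1+\beta_1)p_0''
-\tfrac12p_0''\Pi_1\nonumber\\
&\qquad+\tfrac14\Lambda_2\big(p_1''+p_0'p_0''+p_0''p_0'
+\tfrac13\Lambda_1p_0'''\big)\Big]\,.
\label{u}
\end{align}
Including the phases (\ref{phases}), the square bracket in Eq.~(\ref{cross}) is
the component $b$ of the row vector
\begin{equation}
B\;Z\big[\Pi-i\pi A-4i\pi(C_b-C_F)a\big]\,,\qquad
B=e^{-2i\theta}(z^{-2\e}\tilde\C)\,U\,,
\label{BZ}
\end{equation}
where $B$ is finite.

To take the real part we use two facts. First, $B$ is real up to order $a$ for
every $\e$. Indeed in this order $D$ does not contribute, so that
Eq.~(\ref{BZ}) equals the real function $\hat g_b$. Second, the lowest order
kernel in Eq.~(\ref{BZ}) is $P_0+4i\pi\,{\rm diag}(C_F-C_b,C_A-C_b)$, whose
column $b$ is real. Now insert Eq.~(\ref{Z}). Up to third order a product of two
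imaginary parts can occur only in the first row of the $a^3$-term of $Z$, and
only for $b=g$. Hence the real part of Eq.~(\ref{BZ}) is the component $b$ of
\begin{equation}
(\RE B)\,Z[\RE\Pi]+a^3\Big(0\,,\;
\frac{8\pi^2\CAF^2}{3\e^3}(P_0)_{12}
+\frac{2\pi\CAF}{3\e^2}\IM(\Pi_1)_{12}\Big)+O(a^4)\,.
\label{ReBZ}
\end{equation}
The imaginary part in this expression is determined by the terms of the
two-loop spacelike splitting function \cite{nlo} which are not regular at $x=1$,
\begin{equation}
(P_1^{\rm DIS})_{12}=-4n_f\ln(1-x)\Big\{\CAF\big[4(1-x)+(2x-1)\ln(1-x)\big]
+2C_F(2x-1)\ln x\Big\}+\cdots
\end{equation}
Their continuation, together with the term $-8\pi\CAF\,\ell\,(P_0)_{12}$ from
the commutator in $\Pi_1$, gives
\begin{equation}
\IM(\Pi_1)_{12}=16\pi n_fC_F\Big\{2\CAF(1-z)
+(2-z)\big[C_F\ell-\CAF\ln(z(1-z))\big]\Big\}\,.
\end{equation}
The curly bracket equals $T_1/\CAF$, see Eq.~(\ref{T}). The two additional poles
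in Eq.~(\ref{ReBZ}) therefore cancel the triple and double poles of $R_g$.

We can now compare Eq.~(\ref{cross}) with $\hat g=\C Z[P]$. Up to second order
$R_b=0$, so that $\C=\RE B$ for all $\e$ and the first rows of $P_1$ and
$\RE\Pi_1$ agree. The double pole in third order then shows that the second
rows agree as well, because their difference appears convoluted with
$(P_0)_{12}$. The single pole yields
\begin{equation}
(P_2)_{11}=\RE(\Pi_2)_{11}+16\pi^2C_F^3\,p_{qq}\,\ell^2\,,\qquad
(P_2)_{12}=\RE(\Pi_2)_{12}+32\pi^2n_fC_FT_2\,.
\label{P2}
\end{equation}
In the finite part the higher orders of $\theta$ can be omitted, again because
$B$ is real up to order $a$. We thus obtain our main result. At $\mu=Q$ the
timelike coefficient functions in the Larin scheme are
\begin{equation}
\boxed{\;\C=\RE\Big[e^{6\pi iC_Fa}\,\tilde\C\,
\big(1+au_1+a^2u_2+a^3u_3\big)\Big]+a^3(r_q,r_g)+O(a^4)\;}
\label{main}
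\end{equation}
with $\tilde\C$ and $u_k$ from Eqs.~(\ref{tilde}), (\ref{u}) and $r_q$, $r_g$
from Eqs.~(\ref{rq}), (\ref{rg}). The function $\C_q^{\rm NS}$ is given by the
same formula with non-singlet quantities in place of the matrices, $\omega=1$
and the remainder $r_q$. The second line of Eq.~(\ref{flav}) needs no mass
factorization in this order, so that
\begin{equation}
\C_q^d=\RE\A\,\C_q^{d,{\rm DIS}}\,,\qquad
\C_g^d=-2C_F\,\RE\A\,\C_g^{d,{\rm DIS}}+a^3r_g^d\,.
\label{maind}
\end{equation}
The right-hand sides contain only the four-dimensional spacelike coefficient
functions, given with their scale dependence in \cite{bmss}, and the spacelike
splitting functions up to three loops \cite{nnlo,bmss}, taken in the Larin
scheme. No terms of higher order in $\e$ and no individual cuts are required.
The operation $\A$ is the standard transformation $x\to1/x$ of harmonic
polylogarithms \cite{rv}. The dependence on $\mu$ follows from
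Eqs.~(\ref{fact}) and (\ref{P2}).

The $\overline{\rm MS}$-scheme of \cite{rn} is defined by the condition that
$\C_q^{\rm NS}$ equals the coefficient function of $F_3$, with both currents
attached to the line of the detected quark. Our derivation applies to $F_3$ as
well. To see this, multiply the renormalized axial-vector current by the ratio
of the vector and axial-vector form factors. This ratio depends on $q^2$ only,
has the same cut as $\Psi$ and equals $1+O(\e)$. It therefore changes neither
Eq.~(\ref{cross}) nor the coefficient function, while both currents now have the
same phase $\phi_q$. The quark weights in Eq.~(\ref{table}) are the same as for
$g_1$. The detected quark is unpolarized, so that the term $8\e/(1-\e)$ in
Eq.~(\ref{traces}) is absent. Consequently $\C_q^{\rm NS}$ in the
$\overline{\rm MS}$-scheme follows from Eq.~(\ref{main}) with $\sigma=-1$. The
input is now the spacelike coefficient function of $F_3$ without its
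$d^{abc}d^{abc}$ part \cite{f3} and the splitting function $P^-_{\rm NS}$
\cite{nnlo}.

The ratio of the two non-singlet results is the finite renormalization constant
$Z^{\rm NS}_{qq}$ up to third order. The functions $\C_g$, $\C_q^d$ and $\C_g^d$
are the same in both schemes. To convert $\C_q^{\rm PS}$ one needs in addition
the third order purely singlet term of the renormalization constant. It enters
additively and we do not determine it. It cancels in $g_1^{\rm H}$ against the
corresponding change of the fragmentation densities.

Besides the cancellation of the poles found above we have made the following
checks.
\begin{enumerate}
\item In first order Eq.~(\ref{main}) reproduces the coefficient functions of
\cite{rn}. In particular the term $-4\zeta_2C_F\delta(1-x)$ of DIS becomes
$8\zeta_2C_F\delta(1-z)$.

\item In second order the purely singlet terms generated by $u_1$ and $u_2$ are
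given in Eq.~(\ref{psconv}). Adding the continuation of the spacelike
coefficient function \cite{zn}, in the form of Eqs.~(31)--(33) of \cite{brs}, we
recover Eq.~(A.1) of \cite{rn} before the subtraction of
$z_{qq}^{{\rm PS},(2)}$. For example, the coefficient of $1-z$ is
$808/3-112=472/3$.

\item The amplitude $D$ can be tested in second order, where the imaginary part
of the square bracket in Eq.~(\ref{cross}) equals $2\pi a\la\Psi_0,D\ra$. Apart
from $\theta$, the phases in $B$ are generated by $\exp(i\pi{\cal O})$ with
${\cal O}=\partial/\partial\ln(1-z)-\partial/\partial L$, where functions
regular at $z=1$ are kept fixed. For $\C_g=ac_g^{(1)}+a^2c_g^{(2)}+\cdots$ this
implies at $L=0$
\begin{equation}
\frac2a\la\Psi_0,D\ra_{\rm finite}
=\Big({\cal O}+\frac{\pi^2}3{\cal O}^3\Big)c_g^{(2)}+6C_Fc_g^{(1)}\,.
\label{test}
\end{equation}
The left-hand side, computed from Eqs.~(\ref{dres}) and (\ref{Dg}), is given in
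Eq.~(\ref{lhs}). It agrees for both colour factors with the right-hand side
computed from Eq.~(A.3) of \cite{rn}.\footnote{The $C_F^2$ part of the
coefficient of $L$ has to be taken from Eq.~(3.42) of \cite{rn}. In the
preprint the expression printed in Eq.~(A.3) exceeds it by
$(64+32z)\ln z+96(1-z)$.}

\item The first of Eqs.~(\ref{P2}) can be compared with the reciprocity relation
\cite{dms}. In terms of the Mellin variable $j$ it reads
$P^{\rm DIS}(j)=f(j-P^{\rm DIS})$ and $P(j)=f(j+P)$. For the terms generated by
the one-loop part of $f$ it gives $\tilde P-4i\pi C_Fa=z^{4i\pi C_Fa}P$. The real
part of this expression falls short of $P$ by $16\pi^2C_F^3a^3p_{qq}\ell^2$,
which is precisely the term supplied by $R_q$.
\end{enumerate}

In summary, Eqs.~(\ref{main}) and (\ref{maind}) together with appendix A fix all
order $\alpha_s^3$ coefficient functions of the fragmentation function $g_1$ for
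photon exchange, for all $z$ and including the distributions at $z=1$. We have
not expanded the continued spacelike terms into a list of harmonic
polylogarithms, nor have we evaluated them numerically or compared
Eq.~(\ref{P2}) with the explicit expressions in \cite{zhu}. A complete analysis
at this order will also require the four-loop timelike spin splitting
functions. Since Eq.~(\ref{cross}) holds in every order, the extension to fourth
order needs, besides the spacelike input, only the first correction to
$\la D,D\ra$.

\appendix
\section*{Appendix A}
\setcounter{section}{1}
\setcounter{equation}{0}
Here we list the functions in Eqs.~(\ref{Rq}), (\ref{Rg}) and the integrals from
which they follow.

For a detected quark the curly bracket in Eq.~(\ref{Dq}) equals
$(2C_F\ell-2\e\CAF L_2)V+\e\CAF W+O(\e^2)$. After subtraction of $p_{qq}/y$ the
weights $q1$ and $q2$ integrate to $-3/[2(1-z)]$. The square bracket $v(y)$ in
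$d_{q3}$ satisfies
\begin{equation}
\int_0^1dy\,y\,v=3-\zeta_2\,,\qquad
\int_0^1dy\,y\,v^2=8\zeta_3-3\zeta_2-\tfrac12\,.
\end{equation}
This leads to
\begin{align}
r_q={}&\frac{16\pi^2}{3}C_F^3\,\ell^2\Big[p_{qq}\big(4\ell+\ln(1-z)\big)
-\sigma(1-z)-\frac{9}{2(1-z)}\Big]\nonumber\\
&+\frac{16\pi^2}{3}C_F^2\CAF\,\ell\,\big[2p_{qq}L_2-1\big]\nonumber\\
&-2\pi^2C_F(1-z)\Big[C_F^2(2\ell+3)^2+\frac{4C_F}{N}(3-\zeta_2)(2\ell+3)
+\frac{16\zeta_3-6\zeta_2-1}{N^2}\Big]\,,
\label{rq}
\end{align}
where $\sigma=3$ in the Larin scheme and $\sigma=-1$ in the
$\overline{\rm MS}$-scheme.

For a detected gluon put $h=\frac12\hat c\,z^{-\e}(Nf_++f_-/N)$. The square of
Eq.~(\ref{Dg}) contributes $-32\pi^2n_fC_Fa^3/(3\e^3)\sum_k\e^kT_k$ to $R_g$,
where up to terms of order $\e^4$
\begin{align}
\sum_k\e^kT_k=N_\e\,z^{-2\e}(1-z)^{-\e}\Big[&
\big(3\CAF^2-3\CAF h+h^2\big)(V,V)_g\nonumber\\
&+\frac{\e^2\hat c\,z^{-\e}\CAF}{1-2\e}\big(\tfrac32\CAF-h\big)(V,W)_g\Big]\,.
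\end{align}
With $m=\ln(z(1-z))$ the expansion coefficients are
\begin{align}
T_0&=(2-z)E_0\,,\qquad T_1=(2-z)E_1+2(1-z)E_0\,,\nonumber\\
T_2&=(2-z)E_2+2(1-z)(E_0+E_1)+\tfrac12\CAF^2\,,\nonumber\\
T_3&=(2-z)E_3+2(1-z)(E_0+E_1+E_2)+\tfrac12\CAF^2(3-z-m)+\CAF C_F\ell\,,
\label{T}
\end{align}
where
\begin{align}
E_0={}&\CAF^2\,,\qquad E_1=-\CAF^2m+\CAF C_F\ell\,,\nonumber\\
E_2={}&\CAF^2\big(\tfrac12m^2+\zeta_2+L_2\big)-\CAF C_F\,m\ell+C_F^2\ell^2\,,
\nonumber\\
E_3={}&\CAF^2\big[2\zeta_3-\tfrac16m^3-\ell^3-m(\zeta_2+L_2)\big]
-C_F^2\ell^2(m+3\ell)\nonumber\\
&+\CAF C_F\big[L_3+\ell\big(2L_2+\zeta_2+\tfrac12m^2-3\ell^2\big)\big]\,.
\end{align}
In the configuration $g2$ we interchange $y$ and $\yb$, after which
$d_{g2}=d_{g1}+s/N$ with $s=\ln\yb+(\yb^{-2}-1)\ln y+y/\yb$. The integrals needed
are
\begin{equation}
\int_0^1dy\,\frac{\yb}{y}\,s\,\{1,\ \ln y,\ \ln\yb,\ s\}
=\{1-2\zeta_2,\ 3\zeta_3+\zeta_2-1,\ 3\zeta_3-\zeta_2-1,\
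2\zeta_3+\zeta_2-\tfrac32\}\,.
\end{equation}
The subtracted four-dimensional part is then described by
\begin{align}
X_1={}&\int_0^1\frac{dy}{y}\Big[\yb\,d_{g1}^2-(2N\ell+2\CAF\ln y)^2\Big]
\nonumber\\
={}&2N^2\big[\zeta_3-1+2(1-\zeta_2)\ell-2\ell^2\big]
+4N\CAF(\zeta_3+\zeta_2-2+2\ell)-8\CAF^2\,,\nonumber\\
X_2={}&\int_0^1dy\,\frac{\yb}{y}\Big[\frac{2s\,d_{g1}}{N}+\frac{s^2}{N^2}\Big]
=4(1-2\zeta_2)\ell+12\zeta_3-4+\frac{16\zeta_3+6\zeta_2-7}{2N^2}\,,
\end{align}
and the finite gluonic remainder is
\begin{equation}
r_g=8\pi^2n_fC_F\Big[-\frac43T_3+(2-z)X_1-\frac{(1-z)^2}{z}X_2\Big]\,.
\label{rg}
\end{equation}
For the three-gluon final state the prefactor $4n_fC_F$ of the weights is
replaced by $2d^{abc}d^{abc}/N$, which takes into account that the two undetected
gluons are identical. Integrating the squares of Eq.~(\ref{ggg}) gives
\begin{equation}
r_g^d=\frac{4\pi^2}{z}\,\frac{d^{abc}d^{abc}}{N}\Big[2+2\zeta_2-4\zeta_3
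-(1-z)^2\Big(\frac{19}3+\frac83\zeta_2-8\zeta_3\Big)\Big]\,.
\end{equation}
Notice that the symbol $d^{abc}d^{abc}$ in \cite{bmss} is smaller than ours by a
factor 16.

We end with the two second order expressions used in the checks. The purely
singlet terms of Eq.~(\ref{main}) which contain $u_1$ or $u_2$ are
\begin{align}
\tfrac12a^2n_fC_F\Big\{&\tfrac{40}3(1+z)\ell^3-(32+48z)\ell^2-(184-24z)\ell
\nonumber\\
&-(1-z)\big[112+48\ln(1-z)\big]+(16-64z)\big[\zeta_2-\Li_2(z)\big]\nonumber\\
&+32(1+z)\big[\zeta_3+\zeta_2\ell-\Li_3(z)\big]\Big\}\,.
\label{psconv}
\end{align}
The left-hand side of Eq.~(\ref{test}) is
\begin{align}
8n_fC_F\Big\{&(2-z)\Big[\CAF\big(\ell^2-\tfrac12m^2-\zeta_2-L_2+2\big)
+C_F\ell(m+2\ell)+N(1-\zeta_2-2\ell)\Big]\nonumber\\
&-2(1-z)\big[\CAF(1-m)+C_F\ell\big]-\frac{\CAF}2
-\frac{(1-z)^2}{Nz}(1-2\zeta_2)\Big\}\,.
\label{lhs}
\end{align}

\begin{thebibliography}{99}
\bibitem{unpol} P.J. Rijken and W.L. van Neerven, hep-ph/9609377;
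A. Mitov and S. Moch, hep-ph/0604160.
\bibitem{he} C.-Q. He, H. Xing, T.-Z. Yang and H.X. Zhu, arXiv:2503.20441.
\bibitem{rn} P.J. Rijken and W.L. van Neerven, preprint INLO-PUB-11/97,
Nucl. Phys. B523 (1998) 245.
\bibitem{sv} M. Stratmann and W. Vogelsang, Nucl. Phys. B496 (1997) 41.
\bibitem{zhu} Y.J. Zhu, arXiv:2509.01655.
\bibitem{bmss} J. Bl\"umlein, P. Marquard, C. Schneider and K. Sch\"onwald,
arXiv:2208.14325.
\bibitem{dong} L. Dong, S. Fang, J. Gao, H.T. Li, D.Y. Shao, B. Zhou and
Y.J. Zhu, arXiv:2609.13743.
\bibitem{mv} S. Moch and A. Vogt, Phys. Lett. B680 (2009) 239; arXiv:0909.2124.
\bibitem{dly} S.D. Drell, D.J. Levy and T.-M. Yan, Phys. Rev. 187 (1969) 2159;
Phys. Rev. D1 (1970) 1617.
\bibitem{gatto} R. Gatto and G. Preparata, Nucl. Phys. B47 (1972) 313;
R. Gatto, P. Menotti and I. Vendramin, Lett. Nuovo Cim. 4 (1972) 79.
\bibitem{venk} A. Venkata, arXiv:2603.21779.
\bibitem{cfp} G. Curci, W. Furmanski and R. Petronzio, Nucl. Phys. B175 (1980) 27.
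\bibitem{brn} J. Bl\"umlein, V. Ravindran and W.L. van Neerven,
Nucl. Phys. B586 (2000) 349.
\bibitem{mmv} A. Mitov, S. Moch and A. Vogt, Phys. Lett. B638 (2006) 61.
\bibitem{amv} A.A. Almasy, S. Moch and A. Vogt, Nucl. Phys. B854 (2012) 133.
\bibitem{chen} H. Chen, T.-Z. Yang, H.X. Zhu and Y.J. Zhu, arXiv:2006.10534.
\bibitem{chw} S. Caron-Huot and M. Wilhelm, JHEP 12 (2016) 010.
\bibitem{larin} S.A. Larin, Phys. Lett. B303 (1993) 113.
\bibitem{ms} L. Magnea and G. Sterman, Phys. Rev. D42 (1990) 4222.
\bibitem{poles} W.T. Giele and E.W.N. Glover, Phys. Rev. D46 (1992) 1980;
S. Catani, Phys. Lett. B427 (1998) 161.
\bibitem{zw} B.I. Zwiebel, J. Phys. A45 (2012) 115401.
\bibitem{split} D.A. Kosower and P. Uwer, Nucl. Phys. B563 (1999) 477;
Z. Bern, V. Del Duca, W.B. Kilgore and C.R. Schmidt, Phys. Rev. D60 (1999)
116001; see also S.D. Badger and E.W.N. Glover, hep-ph/0405236, section 4.2.
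\bibitem{nlo} R. Mertig and W.L. van Neerven, Z. Phys. C70 (1996) 637;
W. Vogelsang, hep-ph/9512218.
\bibitem{nnlo} S. Moch, J.A.M. Vermaseren and A. Vogt, Nucl. Phys. B688 (2004)
101; arXiv:1409.5131.
\bibitem{rv} E. Remiddi and J.A.M. Vermaseren, Int. J. Mod. Phys. A15 (2000) 725.
\bibitem{f3} S. Moch, J.A.M. Vermaseren and A. Vogt, Nucl. Phys. B813 (2009) 220.
\bibitem{zn} E.B. Zijlstra and W.L. van Neerven, Nucl. Phys. B417 (1994) 61,
and errata.
\bibitem{brs} J. Bl\"umlein, C. Raab and K. Sch\"onwald, arXiv:1904.08911.
\bibitem{dms} Yu.L. Dokshitzer, G. Marchesini and G.P. Salam, Phys. Lett. B634
(2006) 504; B. Basso and G.P. Korchemsky, Nucl. Phys. B775 (2007) 1.
\end{thebibliography}
\end{document}
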